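\documentclass[11pt,notitlepage,nofootinbib]{revtex4-1}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}
\renewcommand{\theequation}{\arabic{section}.\arabic{equation}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cB}{{\cal B}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Inhomogeneous space-times with only diagonalizable Penrose limits and their Killing spinors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The space-times with an orthogonally transitive, space-like abelian isometry group $G_2$ all of whose Penrose limits are diagonalizable are determined explicitly, without assuming any field equations. In Petrov types I and II the metric has to be diagonal. In type D there are in addition two non-diagonal families, one of them of Carter form with structure functions of degree six. Without any symmetry, the purely electric type I solutions of the problem are shown to be exactly the metrics conformal to the normal form of Levi-Civita. Solutions of types II and III, whose existence was left open by Tod, are given.
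\end{abstract}

\maketitle

\section{Introduction}
\setcounter{equation}{0}

Plane waves describe the geometry near any null geodesic of any space-time. This is the content of the Penrose limit \cite{penrose}, whose extension to supergravity \cite{Gueven} is widely used in string theory. The limit is simplest when it can be diagonalized, that is, when the wave has constant polarization.

Tod \cite{Tod2020} proved that {\it all} Penrose limits are diagonalizable precisely when the Weyl spinor is a real multiple of a valence-4 Killing spinor. He found the vacuum solutions, which apart from plane waves are non-rotating and of type D, and discussed type N. For type I he gave a non-vacuum example with one free function. Whether types II and III occur remained open. Individual diagonalizable limits were studied in \cite{Tod2021} and the limits of vacuum type D metrics in \cite{CFK}. Valence-4 Killing spinors have recently been related to the transport of polarization in \cite{AKKM}.

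Kunze \cite{Kunze} considered the $G_2$ metrics which describe inhomogeneous cosmologies and colliding plane waves. She wrote out Tod's condition for them, obtained a sufficient condition along a given geodesic and examined the radial limits. Here the condition is solved for all null geodesics at once and for arbitrary matter. The result is a complete list of normal forms. It shows that the absence of rotation found in vacuum does not persist in the presence of matter. Two further results need no $G_2$ symmetry: the classification of the purely electric type I case, which includes the static one, and an example of type III.

Some of the ingredients are classical. The type D metrics have valence-2 Killing spinors (cf. \cite{Jeffryes}), and the ansatz (\ref{D2}) below with arbitrary structure functions is due to Carter \cite{Carter}. The metrics (\ref{LC}) are those of Levi-Civita \cite{LC}. Metrics of this kind also occur in the Riemannian analogue of the problem, solved in three dimensions by Berndt and Vanhecke \cite{BV}. The type I argument uses the known duality between pencils of foliations and families of rational curves on a surface (cf. \cite{FL,Lvovski}).

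The paper is arranged as follows. Section \ref{s2} gives the Killing spinor equation for $G_2$ metrics. In section \ref{s3} the classification is stated and its elementary cases are derived. The non-diagonal type D metrics are found in section \ref{s4}. Section \ref{s5} shows that there are no others of type I. Space-times without $G_2$ symmetry are treated in section \ref{s6}, and section \ref{s7} contains the conclusions.

\section{Penrose limits and Killing spinors of $G_2$ space-times}
\label{s2}
\setcounter{equation}{0}

The conventions are those of \cite{PR}. All metrics are smooth and all statements are local. Let $\alpha^A=Ao^A+B\iota^A$ be tangent to a null geodesic and parallel along it. The limit along this geodesic is diagonalizable if and only if $\Psi=\psi_{ABCD}\alpha^A\alpha^B\alpha^C\alpha^D$ obeys
\begin{equation}
\bar\Psi\dot\Psi-\Psi\dot{\bar\Psi}=0, \label{diag}
\end{equation}
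where the dot is the affine derivative \cite{Tod2020}. Imposed on all null geodesics, (\ref{diag}) is the vanishing of a smooth tensor and is conformally invariant. It therefore suffices to study it on a dense open set. Neighbourhoods will be shrunk without further comment.

A symmetric spinor $\omega_{ABCD}$ is a Killing spinor if the quartic $\omega=\omega_{ABCD}\alpha^A\alpha^B\alpha^C\alpha^D$ is constant along every null geodesic. Two known facts will be used \cite{Tod2020,Jeffryes}.
\begin{itemize}
\item[(K1)] Where $\psi_{ABCD}\neq0$, equation (\ref{diag}) holds for all null geodesics if and only if $\psi_{ABCD}=f\omega_{ABCD}$ with a Killing spinor $\omega_{ABCD}$ and a real function $f$.
\item[(K2)] Any non-vanishing Killing spinor satisfies $\psi_{ABCD}=f\omega_{ABCD}$ with some complex function $f$.
\end{itemize}

The metrics of \cite{Kunze} are
\begin{equation}
ds^2=2e^{-M}du\,dv-e^{-U}h_{ij}dx^idx^j,\qquad \det h=1, \label{g2}
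\end{equation}
where $x^i=(x,y)$ and all functions depend on $u=t-z$ and $v=t+z$. Subscripts $u,v,t,z$ denote partial derivatives. By conformal invariance one may put $U=0$. With $E=e^{-M}$ the tetrad is $l=E^{-1/2}\partial_v$, $n=E^{-1/2}\partial_u$, $m=m^i\partial_i$. Since $m\wedge\bar m$ is constant,
\begin{equation}
dm^i=i\cA\,m^i+\cB\,\bar m^i,\qquad \cA=\cA_1du+\cA_2dv,\qquad \cB=\cB_1du+\cB_2dv, \label{dm}
\end{equation}
with $\cA$ real. These forms determine $h_{ij}$ up to a linear change of the $x^i$. They are restricted only by
\begin{equation}
i\,d\cA=\cB\wedge\bar\cB,\qquad d\cB=2i\cA\wedge\cB. \label{int}
\end{equation}

In (K1) the form $d\ln|f|$ is determined by the Weyl spinor. It is thus invariant under translations of the $x^i$ and under $x^i\to-x^i$, so that $f=f(u,v)$. As $\Psi_1=\Psi_3=0$,
\begin{equation}
\omega=\omega_0A^4+2cA^2B^2+\omega_4B^4
\end{equation}
with coefficients depending on $u$ and $v$. By appendix \ref{appA}, $\dot\omega=0$ is equivalent to
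\begin{equation}
\begin{aligned}
\partial_v\omega_0&=(2i\cA_2-M_v)\omega_0, & \partial_u\omega_4&=-(2i\cA_1+M_u)\omega_4,\\
c_v&=-2\bar\cB_1\omega_0, & c_u&=-2\cB_2\omega_4,\\
\partial_v\omega_4+(2i\cA_2-M_v)\omega_4&=-4\bar\cB_1c,\quad & \partial_u\omega_0-(2i\cA_1+M_u)\omega_0&=-4\cB_2c.
\end{aligned}\label{kill}
\end{equation}

\section{Diagonal Penrose limits}
\label{s3}
\setcounter{equation}{0}

\noindent{\bf Theorem 1.} {\it All Penrose limits of (\ref{g2}) are diagonalizable if and only if, near each point of a dense open set, the metric is conformally flat or conformal to one of the following. Here $u$ and $v$ may be reparametrized or interchanged and the $x^i$ changed linearly.}
\begin{enumerate}
\item {\it With arbitrary $\zeta_1(t)$, $\zeta_2(z)$ and with $S$ one of the functions $\sinh$, $\cosh$, $\exp$,}
\begin{equation}
ds^2=S(\zeta_1+\zeta_2)(dt^2-dz^2)-e^{\zeta_1-\zeta_2}dx^2-e^{\zeta_2-\zeta_1}dy^2. \label{Ir}
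\end{equation}
\item {\it With $\vartheta+i\tilde\vartheta$ an arbitrary holomorphic function of $u+iv$,}
\begin{equation}
ds^2=\sin\vartheta\,du\,dv-e^{\tilde\vartheta}dx^2-e^{-\tilde\vartheta}dy^2. \label{Ic}
\end{equation}
\item {\it With arbitrary $\mu(u)$,}
\begin{equation}
ds^2=2(v+\mu(u))\,du\,dv-e^{u}dx^2-e^{-u}dy^2. \label{II}
\end{equation}
\item {\it A product $2E(u,v)\,du\,dv-dx^2-dy^2$.}
\item {\it With $\chi(t)$ and $j(z)$ obeying $(\cos\chi)_{ttt}=K(\cos\chi)_t$ and $j_{zzz}=Kj_z$ for a constant $K$,}
\begin{equation}
ds^2=\pm(dt^2-dz^2)-\chi_t^2(dx+j\,dy)^2-j_z^2dy^2. \label{D1}
\end{equation}
\item {\it With $r=r(t)$, $p=p(z)$ and real constants $a_n$ such that $\Delta_r,\Delta_p>0$,}
\begin{gather}
ds^2=(r^2+p^2)\left(\frac{dr^2}{\Delta_r}-\frac{dp^2}{\Delta_p}\right)-\frac{\Delta_r(dx+p^2dy)^2+\Delta_p(dx-r^2dy)^2}{r^2+p^2}, \label{D2}\\
\Delta_r=\sum_{n=-1}^{3}a_nr^{2n},\qquad \Delta_p=-\sum_{n=-1}^{3}(-1)^na_np^{2n}. \label{sextic}
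\end{gather}
\item {\it A plane wave $2du\,dv-h_{ij}(u)dx^idx^j$ of constant polarization.}
\end{enumerate}

Where the Weyl tensor is non-zero, families 1 (with $\sinh$ or $\cosh$) and 2 are of type I, family 3 is of type II and family 7 is of type N. The others are of type D.

The proof occupies sections \ref{s3} to \ref{s5}. In each case (\ref{int}) and (\ref{kill}) are solved with $f$ real and non-zero. Read backwards, the same formulae supply a Killing spinor with real $f$ for each metric of the list. This gives sufficiency by (K2) and (K1).

\subsection{A radial principal null direction}

Let $\omega_0=0$. The case $\omega_4=0$ follows by interchanging $u$ and $v$. Equations (\ref{kill}) give $\cB_2=0$ and constant $c$. By (\ref{int}) the phase of $m$ can be chosen so that $\cA=0$ and $\cB_1=\cB_1(u)$. Then $\omega_4=E\beta(v)$, and the only remaining equation is
\begin{equation}
2\beta E_v+\beta'E=-4c\bar\cB_1. \label{beta}
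\end{equation}
If $\beta=0$, then $\cB_1=0$, which is family 4. Otherwise a reparametrization of $v$ gives $\beta=e^{i\theta(v)}$.

For $c=0$ it follows that $\theta$ is constant and $E_v=0$, so that one may take $E=1$. The metric is a plane wave with $\Psi_4=\bar\cB_1'=f\beta$ of constant phase. This is family 7.

For $c\neq0$ one has $fc=3\Psi_2=M_{uv}/2E$. Hence $c$ is real and $M_{uv}\neq0$. Put $q=\bar\cB_1e^{-i\theta}$ and suppose that $\theta'\neq0$. The imaginary part of (\ref{beta}), divided by $\beta$, gives $E=-4c\im q/\theta'$. The real part then gives $3\theta'^2\re q=-2\theta''\im q$. Thus $\cB_1$ has constant phase and $E$ is a product of functions of $u$ and of $v$, contrary to $M_{uv}\neq0$.

So $\theta$ is constant, and it vanishes after a rotation of $m$. Then $\cB_1=-W'(u)/2$ is real, the metric $h$ is $e^Wdx^2+e^{-W}dy^2$, and $E_v=cW'\neq0$. Taking $\pm W$ as the coordinate $u$ and rescaling $v$ leads to (\ref{II}). It has $\Psi_2\neq0$ exactly where $\mu'\neq0$.

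\subsection{The general case}

Let $\omega_0\omega_4\neq0$. By (\ref{kill}), $|\omega_0|/E$ depends only on $u$ and $|\omega_4|/E$ only on $v$. Reparametrizing $u$ and $v$ and rotating $m$ gives
\begin{equation}
\omega_0=\omega_4=S=Ee^{i\chi}.
\end{equation}
Moreover, $c^2-S^2=\varkappa^2$ is constant. The Petrov type is I for $\varkappa\neq0$ and D for $\varkappa=0$. Define $\eta$ by $dc=S^2d\eta$, so that $dS=cS\,d\eta$, and put
\begin{equation}
X=\eta_u,\qquad Y=\eta_v,\qquad F=\eta_{uv}.
\end{equation}
The rest of (\ref{kill}) states that
\begin{equation}
2\cA=\chi_vdv-\chi_udu,\qquad 2\cB=-\bar S\bar Y\,du-SX\,dv. \label{AB}
\end{equation}
Equation (\ref{psi}) yields $f=-F/2E$. Thus the diagonalizability condition is that $F$ be real. The integrability conditions (\ref{int}) become
\begin{gather}
(SX)_u+i\chi_uSX=(\bar S\bar Y)_v-i\chi_v\bar S\bar Y, \label{ea}\\
\chi_{uv}=-\tfrac12\im(S^2XY). \label{eb}
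\end{gather}
Since $\chi_u=\im(cX)$, for real $F$ the second equation reads
\begin{equation}
F\im c=-\tfrac32\im(S^2XY). \label{ec}
\end{equation}
From now on $F$ is real and non-zero. In particular, neither $X$ nor $Y$ vanishes on an open set.

Suppose that $c$ is real. Then $S^2XY=c_uc_v/S^2$ is real by (\ref{ec}). Hence $S^2$ is real and $\cA=0$.

If $S$ is real, put $d\zeta=dc/S$, so that $d^2S/d\zeta^2=S$. Equation (\ref{ea}) is $\zeta_{tz}=0$. Therefore $\zeta=\zeta_1(t)+\zeta_2(z)$ and $\cB=-d(\zeta_1-\zeta_2)/2$. After absorbing constants this is (\ref{Ir}).

If $S$ is imaginary, put $c=\varkappa\cos\vartheta$ and $S=i\varkappa\sin\vartheta$. Equation (\ref{ea}) is $\vartheta_{uu}+\vartheta_{vv}=0$, and $\cB=-i\,d\tilde\vartheta/2$ with $\tilde\vartheta$ the conjugate harmonic function. Rotating $m$ by $\pi/4$ gives (\ref{Ic}).

It remains to treat $\im c\neq0$. In this case $\cB\wedge\bar\cB\neq0$ by (\ref{ec}), so no linear change of the $x^i$ makes $h_{ij}$ diagonal.

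\section{Non-diagonal space-times of type D}
\label{s4}
\setcounter{equation}{0}

Let $\varkappa=0$ and $\im c\neq0$. After a rotation of $m$ one has $S=c$ and $\eta=-1/c$. Equations (\ref{ea}) and (\ref{eb}) are equivalent to
\begin{equation}
M_{tz}=-\chi_t\chi_z,\qquad E\chi_t=g_1(z),\qquad E\chi_z=g_2(t), \label{Dsys}
\end{equation}
for some functions $g_1$, $g_2$. Write $E^{1/2}m=V_1+iV_2$ with real vectors $V_1$, $V_2$. Then (\ref{dm}) states that $V_1=V_1(z)$, $V_2=V_2(t)$ and
\begin{equation}
(V_2/E)_t=\chi_zV_1/E,\qquad (V_1/E)_z=-\chi_tV_2/E. \label{V}
\end{equation}
After a rescaling of the $x^i$, the inverse metric is proportional to $\partial_t^2-\partial_z^2-V_1^2-V_2^2$. The case $g_1=g_2=0$ is excluded by (\ref{ec}).

If $g_2=0$, put $j_z=1/g_1$, so that $E=1/(\chi_tj_z)$. The solution of (\ref{V}) is $V_1=(\partial_y-j\partial_x)/j_z$, $V_2=\partial_x/\chi_t$. This is the metric (\ref{D1}) with the upper sign. Here $\eta=-j_z[(\sin\chi)_t+i(\cos\chi)_t]$, so $F$ is real if and only if
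\begin{equation}
j_z(\cos\chi)_{ttt}=j_{zzz}(\cos\chi)_t .
\end{equation}
Separating the variables gives family 5. The Weyl tensor is non-zero where $(\sin\chi)_{ttt}\neq K(\sin\chi)_t$. The case $g_1=0$ gives the lower sign in the same way.

If $g_1g_2\neq0$, put $dT=dt/g_2$ and $dZ=dz/g_1$. Then $\chi=\Phi(T+Z)$ and $E=g_1g_2/\Phi'$. The first equation of (\ref{Dsys}) becomes $(\ln|\Phi'|)''=-\Phi'^2$. Up to a shift of $T$ its solution is $\Phi'=C/\cosh C(T+Z)$. With $r=e^{CT}$, $p=e^{-CZ}$, $\Delta_r=r_t^2$ and $\Delta_p=p_z^2$ this gives
\begin{equation}
c=\frac{|C|e^{i\theta}(r-ip)^2}{2\sqrt{\Delta_r\Delta_p}},\qquad V_1=\frac{\partial_y-p^2\partial_x}{p_z},\qquad V_2=\frac{\partial_y+r^2\partial_x}{r_t},
\end{equation}
where $\theta$ is constant. The metric is (\ref{D2}), so far with arbitrary $\Delta_r(r)$ and $\Delta_p(p)$. Up to a real constant factor, $F=e^{-i\theta}\sqrt{\Delta_r\Delta_p}\,{\cal W}$ with
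\begin{equation}
{\cal W}=\frac{\Delta_r''-\Delta_p''}{(r-ip)^2}-6\,\frac{\Delta_r'+i\Delta_p'}{(r-ip)^3}+12\,\frac{\Delta_r+\Delta_p}{(r-ip)^4}.
\end{equation}
It remains to solve the functional equation
\begin{equation}
(r^2+p^2)^4\left(e^{-i\theta}{\cal W}-e^{i\theta}\bar{\cal W}\right)=0. \label{fe}
\end{equation}

For fixed $p$ this is a linear differential equation for $\Delta_r$ with polynomial coefficients. Its leading coefficient is
\[
(r^2+p^2)^2\left[e^{-i\theta}(r+ip)^2-e^{i\theta}(r-ip)^2\right],
\]
whose zeros are constant multiples of $p$. Hence any given $r\neq0$ is a regular point for a suitable $p$, and $\Delta_r$ extends to an entire function of $\ln r$. In the same way $\Delta_p$ is entire in $\ln p$, and (\ref{fe}) holds for all complex values of both logarithms.

Setting $\ln r=\ln p\pm i\pi/2$ gives $\Delta_p(p)=-\Delta_r(e^{\pm i\pi/2}p)$. So $\Delta_r$ is a Laurent series in $r^2$, and it determines $\Delta_p$. By homogeneity each term $r^N$, with $N$ even, has to satisfy (\ref{fe}) separately. For $N=0,2,4$ one finds ${\cal W}=0$. For the other values, expansion in $\delta=ip/r$ gives
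\begin{equation}
{\cal W}=\begin{cases}(N-4)\,r^{N-4}\left[N-3+2(N-6)\delta+O(\delta^2)\right], & N\geq6,\\[2pt]
-N(ip)^{N-2}r^{-2}\left[N-1+2(N+2)\delta+O(\delta^2)\right], & N\leq-2.\end{cases}
\end{equation}
The phase can be constant only for $N=6$ and $N=-2$. This leaves (\ref{sextic}), for which
\begin{equation}
{\cal W}=6(r^2+p^2)\left(a_3-\frac{a_{-1}}{r^4p^4}\right)
\end{equation}
is indeed real. This is family 6, with $e^{i\theta}=\pm1$. It is conformally flat only for $a_3=a_{-1}=0$. The simplest member has $\Delta_r=r^6$ and $\Delta_p=p^6$.

\section{Space-times of type I}
\label{s5}
\setcounter{equation}{0}

Let $\varkappa\neq0$ and $\im c\neq0$. It will be shown that this contradicts $F\neq0$, which completes the proof of Theorem 1.

Such a solution would be analytic. To see this, let $T$ be the common value of the two sides of (\ref{ea}). By (\ref{ea}) and (\ref{ec}), the first derivatives of $S,c,X,Y$ are real-analytic functions of $S,c,X,Y,T$. Hence so are $F_u$ and $F_v$. The same then holds for $T_v$, computed from the left-hand side of (\ref{ea}), and for $T_u$, computed from the right-hand side. This is a closed analytic system of total differential equations. Consequently all quantities, barred or not, extend holomorphically to complex $u$ and $v$.

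\subsection{A cubic first integral}

Let $w$ be one of the four roots of $S(w^4+1)+2cw^2=0$, and let $w'$ be any root of the complex conjugate equation. Define the constants
\begin{equation}
k=c+Sw^2\in\{\pm\varkappa\},\qquad k'=\bar c+\bar Sw'^2\in\{\pm\bar\varkappa\}.
\end{equation}
Then $Sw^{-2}=-(k+c)$ and $d\ln w^2=k\,d\eta$, and similarly for $w'$. With a parameter $\lambda$, put $\xi=m^1+\lambda m^2$, $\tilde\xi=\bar m^1+\lambda\bar m^2$ and
\begin{equation}
a=E^{1/2}w\xi,\quad b=E^{1/2}\tilde\xi/w,\qquad a'=E^{1/2}w'\tilde\xi,\quad b'=E^{1/2}\xi/w'.
\end{equation}
Throughout, $d$ acts on $u$ and $v$ only. Complex conjugation at fixed $\lambda$ exchanges the roles of primed and unprimed quantities. From (\ref{dm}) and (\ref{AB}),
\begin{equation}
2a_v=2b_u=(c+k)Ya+(c-k)Xb,\qquad a'_v=b'_u,\qquad ab=a'b'. \label{ab}
\end{equation}
Hence the following form, linear in $\lambda$, is closed:
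\begin{equation}
(a-a')du+(b-b')dv=(a-a')\Big(du-\frac{dv}{ww'}\Big)\equiv(\lambda-\lambda_{ww'})\,d\phi_{ww'}. \label{root}
\end{equation}
This defines $\lambda_{ww'}$, which is finite for a generic choice of the $x^i$, and $\phi_{ww'}$. Closedness also gives
\begin{equation}
d\lambda_{ww'}=\tau_{ww'}\,d\phi_{ww'}
\end{equation}
for some function $\tau_{ww'}$.

The root $\lambda_{ww'}$ will be called {\it fixed} if it is constant and {\it moving} otherwise. It is fixed exactly when $\partial_u\ln(a/a')$ vanishes at $\lambda=\lambda_{ww'}$, that is, when
\begin{equation}
(k-c)X-(k'-\bar c)\bar X=ww'\left[(k+c)Y-(k'+\bar c)\bar Y\right]. \label{fixed}
\end{equation}
Since $\lambda_{-w,-w'}=\lambda_{ww'}$, the two roots $\lambda_{w,\pm w'}$ depend only on $k$ and $k'$. They will be called the {\it pair} $(k,k')$.

Now fix $w$, and label the four values of $w'$ by $j$. The roots $\lambda_j$ are distinct. Put $\theta=a\,du-b\,dv$ and consider the closed form
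\begin{equation}
\Omega=\sum_j\frac{d\phi_j}{k'_j(\lambda-\lambda_j)}.
\end{equation}
By (\ref{root}), $\sum_j(\lambda-\lambda_j)d\phi_j/k_j'=0$. So $\Omega\prod_j(\lambda-\lambda_j)$ is at most linear in $\lambda$. It is proportional to $\theta$ at the four values $\lambda_j$, and hence for all $\lambda$. Therefore
\begin{equation}
\Omega=\theta/R,
\end{equation}
where $R$ is a quartic in $\lambda$ with roots $\lambda_j$.

The vector field $L=b\partial_u+a\partial_v$ annihilates $\theta$. Equation (\ref{ab}) gives $L\ln(a-a')=b\,a'_u/a'-a'_v$. Adding the same identity for $-w'$ and using (\ref{dm}) yields
\begin{equation}
L\ln\frac{a^2-a'^2}{S}=kYa+k'\bar Xb.
\end{equation}
The form $\bar Xdu+Ydv$ is closed precisely because $F$ is real. It follows that
\begin{equation}
\Theta=\sum_{k'=\pm\bar\varkappa}\Big(\frac1k+\frac1{k'}\Big)\ln\frac{a^2-a'^2}{S}-2\int(\bar X\,du+Y\,dv)
\end{equation}
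satisfies $L\Theta=0$. As $R\,d\Theta$ is a polynomial of degree at most four, $d\Theta=Q_k\Omega$ with a cubic $Q_k$. Both $d\Theta$ and $\Omega$ are closed, so $dQ_k\wedge\theta=0$. Comparison of the residues at $\lambda_j$ gives
\begin{equation}
Q_k(\lambda_j)=-(1+k_j'/k)\,\tau_j. \label{Q}
\end{equation}
The conjugate construction, with $w'$ fixed, gives a cubic $\tilde Q_{k'}$. A cubic will be called constant if it does not depend on $u$ and $v$.

\subsection{Moving roots}

Suppose that $Q_k$ is not constant. By appendix \ref{appB} there is a polynomial $J$ in $\lambda$, of degree $d\leq3$, with the following properties. It obeys $dJ=G\theta$, where $G\neq0$ has no constant root. Both $Q_k$ and $P=RG$ are polynomials in $\lambda$ and $J$ with constant coefficients. Their weights are at most $3$ and $d+3$, where $\lambda$ has weight 1 and $J$ has weight $d$.

If $d=1$, then $G$ is independent of $\lambda$. With (\ref{ab}), closedness of $G\theta$ gives $d\ln(GS)=k(X\,du-Y\,dv)$, and so $F=0$. Hence $d$ is 2 or 3. Then $P$ is at most quadratic in $J$, and $Q_k=q_1(\lambda)J+q_0(\lambda)$ with $q_1\neq0$ at most linear.

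At a fixed root, $Q_k$ vanishes by (\ref{Q}) while $J$ varies, so $q_1$ vanishes there. Thus:
\begin{itemize}
\item[(A)] If $Q_k$ is not constant, at least three of its four roots $\lambda_j$ move.
\end{itemize}

From $dJ=P\Omega$ one obtains $d\ln P=P_J\Omega$, where $P_J=\partial P/\partial J$. Let $\lambda_j$ be a moving root and let $\nu_j\geq1$ be its multiplicity in $RG$. At $\lambda=\lambda_j$ the residues give
\begin{equation}
P_J=-\nu_jk_j'\tau_j\neq0,\qquad \frac{Q_k}{P_J}=\frac1{\nu_j}\Big(\frac1k+\frac1{k_j'}\Big). \label{res}
\end{equation}
The point $(\lambda_j,J(\lambda_j))$ traces an open part of a component of the algebraic curve $P=0$. By (\ref{res}), $Q_k/P_J$ is constant on this component.

Of the two numbers $1/k\pm1/\bar k$ one is real and the other imaginary, and they do not both vanish. Moving roots from different pairs therefore lie on different components, and by (A) both pairs contain a moving root. Since $P$ is at most quadratic in $J$, there are exactly two such components, one for each pair. Each is the graph of a rational function of $\lambda$. It follows that, on the moving roots of a given pair,
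\begin{equation}
\tau_{w,\pm w'}=\Gamma(\lambda_{w,\pm w'})/\nu_\pm,\qquad \nu_\pm>0, \label{Gamma}
\end{equation}
with a single rational function $\Gamma$ having constant coefficients. If $Q_k$ is constant and $k'\neq-k$, the same formula follows directly from (\ref{Q}).

In the conjugate construction the pair consists of $\lambda_{\pm w,w'}$, and the form (\ref{root}) is replaced by its negative. So $\tau_{ww'}$ and $\tau_{w,-w'}$ are replaced by $-\tau_{ww'}$ and $+\tau_{w,-w'}$. If both roots move and (\ref{Gamma}) holds in both constructions, then $\tilde\Gamma$ is both a negative and a positive multiple of $\Gamma\neq0$. This is impossible. Together with (\ref{Q}) this proves:
\begin{itemize}
\item[(B)] If both roots of the pair $(k,k')$ move, then $k'=-k$, and one of $Q_k$, $\tilde Q_{k'}$ is constant.
\item[(C)] If a root of the pair $(k,-k)$ moves and $Q_k$ is constant, then $Q_k=0$ and both roots of $(k,k)$ are fixed. The same holds for $\tilde Q_{-k}$ and the pair $(-k,-k)$.
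\end{itemize}

\subsection{Real $\varkappa^2$}

Here $k'=\pm k$. If both roots of a pair are fixed, both sides of (\ref{fixed}) vanish. If this happens for $(\varkappa,\varkappa)$ and $(-\varkappa,-\varkappa)$, then $X=\bar X$ and $X\im c=0$, so $F=0$. If it happens for $(\varkappa,-\varkappa)$ and $(-\varkappa,\varkappa)$, then $X$ is imaginary and again $F=0$. By (C) the cubics therefore cannot all be constant. By conjugation, one may assume that some $Q_k$ is not.

By (A) and (B), both roots of $(k,-k)$ and exactly one root of $(k,k)$ move. By (B) and (C), both roots of $(-k,-k)$ are fixed. This means that $(k+c)X=(k+\bar c)\bar X$ and $(c-k)Y=(\bar c-k)\bar Y$. For the fixed root of $(k,k)$, equation (\ref{fixed}) then reduces to
\begin{equation}
X-\bar X=ww'(Y-\bar Y).
\end{equation}
Both sides are non-zero, since the other root moves. As $F$ is real, $X-\bar X$ depends only on $u$ and $Y-\bar Y$ only on $v$. Thus $0=(\ln ww')_{uv}=kF$, a contradiction.

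\subsection{Non-real $\varkappa^2$}

Now $k'\neq-k$ for all pairs, so by (B) each pair contains a fixed root. Write $w^2=e^{\varrho+i\vartheta}$, $SX=p=p_1+ip_2$ and $SY=q=q_1+iq_2$. Since $(\varrho+i\vartheta)_{uv}=kF$ is neither real nor imaginary, one may assume $\varrho\sin\vartheta\neq0$. For the pairs containing $(w,\bar w)$, $(1/w,1/\bar w)$ and $(w,1/\bar w)$, equation (\ref{fixed}) reads
\begin{gather}
e^{\varrho}\im(pe^{i\vartheta})=\varsigma_1\im(qe^{-i\vartheta}),\qquad e^{-\varrho}\im(pe^{-i\vartheta})=\varsigma_2\im(qe^{i\vartheta}), \label{lin}\\
e^{i\vartheta}(pe^{\varrho}-\bar pe^{-\varrho})=\varsigma_3(qe^{-\varrho}-\bar qe^{\varrho}),
\end{gather}
with signs $\varsigma_i$. Absorb $\varsigma_3$ into $q$. The last equation gives
\[
q_1=-p_1\cos\vartheta+p_2\sin\vartheta\coth\varrho,\qquad q_2=p_1\sin\vartheta\tanh\varrho+p_2\cos\vartheta .
\]
Insert this into (\ref{lin}) and cancel the non-zero factors $\cosh\varrho-\varsigma_i\cos\vartheta$. The result is
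\begin{equation}
p_1\sin\vartheta\tanh\varrho+p_2(\cos\vartheta+\varsigma_1e^{-\varrho})=0=p_1\sin\vartheta\tanh\varrho+p_2(\cos\vartheta+\varsigma_2e^{\varrho}).
\end{equation}
Hence $p=0$ and $F=0$. This final contradiction proves Theorem 1.

\section{Space-times without $G_2$ symmetry}
\label{s6}
\setcounter{equation}{0}

\subsection{Purely electric Weyl tensor}

\noindent{\bf Theorem 2.} {\it A space-time with a purely electric Weyl tensor of type I has only diagonalizable Penrose limits if and only if it is locally conformal to
\begin{equation}
ds^2=\sum_{\mu=0}^3\epsilon_\mu\prod_{\nu\neq\mu}|\lambda_\mu-\lambda_\nu|\,(dx^\mu)^2,\qquad \epsilon_\mu=(1,-1,-1,-1), \label{LC}
\end{equation}
with pairwise distinct functions $\lambda_\mu(x^\mu)$. Every metric (\ref{LC}) has only diagonalizable Penrose limits.}

\medskip

For an orthonormal coframe $e^\mu$ put $\Sigma_a=e^0\wedge e^a+ie^b\wedge e^c$, with $(a,b,c)$ cyclic. Let $z_a$ be the components of $\alpha_A\alpha_B$ in this basis, so that $\sum z_a^2=0$. Consider a quartic $\omega=\sum o_az_a^2$ with distinct $o_a$. The first step is to show that it defines a Killing spinor if and only if
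\begin{equation}
d(N_a\Sigma_a)=0,\qquad N_a^{-2}=(o_a-o_b)(o_a-o_c),\qquad a=1,2,3. \label{closed}
\end{equation}

Take a dyad whose first spinor $o^A$ is a principal spinor, so that $\omega=4\omega_1A^3B+O(B^2)$. The terms of $\dot\omega$ of order $B^0$ and $B^1$ vanish if and only if
\[
\kappa=\sigma=0,\qquad D\omega_1=(2\epsilon-\rho)\omega_1,\qquad \delta\omega_1=(2\beta-\tau)\omega_1 .
\]
These are Maxwell's equations for $o_Ao_B/\omega_1$. Now $\dot\omega$ has degree five in $(A,B)$, and a quintic with four double zeros vanishes. So $\omega$ is a Killing spinor exactly when these four null fields are closed.

At a principal spinor, $z_a^2\propto o_b-o_c$, and $\omega_1z$ is a fixed multiple of $z\times\partial\omega/\partial z$. Up to a constant, the components of the null field are therefore $z_a^2/[(o_b-o_c)z_bz_c]$. Their squares are $-N_a^2$. The four fields differ by even changes of sign, and (\ref{closed}) follows.

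Under the hypothesis of the theorem, (K1) gives such an $\omega$ in the Weyl principal frame, with real $o_a$. Each $N_a$ is then real or imaginary. So the six forms $|N_a|e^0\wedge e^a$ and $|N_a|e^b\wedge e^c$ are closed. This implies $de^\mu\wedge e^\mu\wedge e^\nu=0$ for all $\mu,\nu$, whence $e^\mu=H_\mu dx^\mu$ in suitable coordinates.

The coefficients $f_{0a}=|N_a|H_0H_a$ and $f_{bc}=|N_a|H_bH_c$ of the closed forms depend only on the two coordinates named by their indices. Up to a factor common to all $\mu$,
\begin{equation}
H_\mu^2=\prod_{\nu\neq\mu}|f_{\mu\nu}|. \label{H}
\end{equation}
Choosing signs suitably and putting $f_{\nu\mu}=-f_{\mu\nu}$, the identity $\sum N_a^2=0$ becomes the Pl\"ucker relation
\begin{equation}
f_{01}f_{23}+f_{02}f_{31}+f_{03}f_{12}=0. \label{pl}
\end{equation}
At a base point, $f_{\mu\nu}=\det(y_\mu,y_\nu)$ for vectors $y_\mu\in\mathbb{R}^2$. When only $x^\mu$ varies, (\ref{pl}) is the condition for $y_\mu$ to extend to a function $y_\mu(x^\mu)$ with the same property. When only $x^\mu$ and $x^\nu$ vary, (\ref{pl}) then gives $f_{\mu\nu}=\det(y_\mu(x^\mu),y_\nu(x^\nu))$. Write $y_\mu=g_\mu(1,\lambda_\mu)$ in a generic basis and absorb $g_\mu(x^\mu)$ into $x^\mu$. Then (\ref{H}) is conformal to (\ref{LC}).

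Conversely, for (\ref{LC}) take $o_a=\lambda_0\lambda_a+\lambda_b\lambda_c$. Then $|f_{\mu\nu}|=|\lambda_\mu-\lambda_\nu|$, so (\ref{closed}) holds. By (K2), $\psi_{ABCD}=f\omega_{ABCD}$. In orthogonal coordinates the curvature components with four distinct indices vanish. These are the diagonal entries of the magnetic part of the Weyl tensor, so $f$ is real. This proves Theorem 2.

\subsection{Example: Petrov type III}

Consider
\begin{equation}
ds^2=2du\,(dv+q(y)\,dx)-dx^2-dy^2, \label{III}
\end{equation}
with $l=\partial_v$, $n=\partial_u$ and $m=(\partial_x-q\partial_v+i\partial_y)/\sqrt2$. The only non-zero commutator is $[\bar m,m]=iq'l$. The only non-zero spin coefficients are therefore $\gamma=-iq'/4$ and $\rho'=-2\gamma$. Parallel transport gives $\dot A=-3\gamma|B|^2A$ and $\dot B=\gamma|B|^2B$, so that $AB^3$ is conserved. The only non-zero Weyl scalar is $\Psi_3=\bar m(\gamma)=-q''/(4\sqrt2)$, which is real. Hence for $q''\neq0$ the metric (\ref{III}) is of type III, and $\Psi=4\Psi_3AB^3$ satisfies (\ref{diag}) on every null geodesic.

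\section{Conclusions}
\label{s7}

The diagonalizability condition has been solved for the whole class (\ref{g2}), with any source. In types I and II the space-time must be linearly polarized, and its conformal class depends only on functions of one variable. In type D the non-diagonal metrics (\ref{D1}) and (\ref{D2}) occur as well. Without symmetry, the purely electric type I case is exhausted by (\ref{LC}), which contains four free functions. Together with (\ref{II}) and (\ref{III}) this shows that every Petrov type is realized.

The classification in the absence of symmetry has not been carried out here for the algebraically special types or for type I metrics which are not purely electric. Nor has it been determined which of the conformal classes found contain solutions for a prescribed matter model.

\appendix
\renewcommand{\theequation}{\thesection.\arabic{equation}}

\section{Quantities in the Newman-Penrose formalism}
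\label{appA}

For (\ref{g2}) with $U=0$, the commutators of the tetrad give the non-zero spin coefficients (cf. \cite{Kunze})
\begin{equation}
\epsilon=\tfrac14e^{M/2}(2i\cA_2-M_v),\quad \gamma=\tfrac14e^{M/2}(2i\cA_1+M_u),\quad \sigma=e^{M/2}\cB_2,\quad \sigma'=e^{M/2}\bar\cB_1.
\end{equation}
Along a null geodesic, $\dot u=e^{M/2}|B|^2$, $\dot v=e^{M/2}|A|^2$ and
\begin{equation}
\dot A=-A(\epsilon|A|^2+\gamma|B|^2)+\sigma'\bar AB^2,\qquad \dot B=B(\epsilon|A|^2+\gamma|B|^2)+\sigma A^2\bar B.
\end{equation}
The six monomials in $\dot\omega$ give (\ref{kill}). The Weyl scalars needed are
\begin{equation}
\Psi_0=e^M\left[\partial_v\cB_2-(2i\cA_2-M_v)\cB_2\right],\qquad \Psi_4=e^M\left[\partial_u\bar\cB_1+(2i\cA_1+M_u)\bar\cB_1\right], \label{psi}
\end{equation}
and, when $\cB_2=0$, $\Psi_2=e^MM_{uv}/6$.

\section{Polynomial first integrals}
\label{appB}

Let $\theta=\theta_0+\lambda\theta_1$ be holomorphic on a domain in $\mathbb{C}^2$, with $\theta_0\wedge\theta_1\neq0$. Let $\Omega=\theta/R$ be closed, with $R$ quartic in $\lambda$. An {\it integral} is a function $I(x,\lambda)$, rational in $\lambda$, with $dI\wedge\theta=0$. Polynomials of degree at most $n$ are regarded as sections of ${\cal O}(n)$ over the $\lambda$-line $\mathbb{P}^1$.

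\medskip\noindent{\bf Lemma.} {\it Let $Q$ be a cubic integral which depends on $x$. On a smaller domain there is a polynomial integral $J$ of degree $d\in\{1,2,3\}$ with $dJ=G\theta$, where $G\neq0$ has no constant root. Moreover, $Q$ and $RG$ are polynomials in $\lambda$ and $J$ with constant coefficients, of weights at most $3$ and $d+3$.}

\medskip
The proof uses standard facts on algebraic surfaces \cite{Beauville}. Define $\partial I$ by $dI=(\partial I)\Omega$. Since $\Omega$ is closed, $\partial I$ is again an integral. In particular $\partial Q$ is a polynomial integral of degree at most six.

The polynomial integrals of degree at most $n$ form a space of dimension at most $(n+1)^2$. Indeed, choose $n+1$ points near a point $x_*$, on leaves of $\theta=0$ through $x_*$ with distinct values of $\lambda$. Every $x$ near $x_*$ is joined to these points by leaves with distinct values of $\lambda$. An integral which vanishes at the chosen points thus has $n+1$ roots at $x$, and is zero.

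The number of monomials $\lambda^iQ^j(\partial Q)^l$ with $i+3j+6l\leq n$ grows like $n^3$. Hence $\partial Q$ is algebraic over $\mathbb{C}(\lambda,Q)$. The field ${\cal K}=\mathbb{C}(\lambda,Q,\partial Q)$ therefore has transcendence degree two and is closed under $\partial$.

Let ${\cal X}$ be a smooth projective surface with function field ${\cal K}$ on which $\lambda$ is a morphism. Evaluation at $x$ defines a section $C_x$ of $\lambda$, depending holomorphically on $x$ in a smaller domain. Its derivative with respect to $x$ is $G\theta$, where $G$ is a non-zero section of the normal bundle twisted by ${\cal O}(-1)$. So $C_x^2\geq1$. A constant root of $G$ is a base point of the family, and blowing it up lowers $C_x^2$ by one. After finitely many steps there are no base points, and still $C_x^2\geq1$.

The surface ${\cal X}$ contains a smooth rational curve of positive self-intersection and is thus rational. The genus of a general fibre ${\cal F}$ then equals $h^0(K_{\cal X}+{\cal F})$. This vanishes, because $C_x$ is nef and $(K_{\cal X}+{\cal F})\cdot C_x=-1-C_x^2<0$. Contracting the fibre components which do not meet $C_x$ turns ${\cal X}$ into a Hirzebruch surface, without creating base points.

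Suppose that an element of ${\cal K}$ is a polynomial of degree at most $n$ in $\lambda$ for each $x$, and regard it as a meromorphic section of $\lambda^*{\cal O}(n)$. A general $C_x$ avoids its finitely many points of indeterminacy. So its polar divisor is disjoint from $C_x$. For $Q$ this divisor is not empty, since $Q$ depends on $x$. By the Hodge index theorem it is supported on the negative section.

The complement of that section is the total space of ${\cal O}(d)$, with $d=C_x^2$. Let $J$ be its fibre coordinate. Then $C_x$ is the graph of a polynomial $J(x,\lambda)$ of degree $d$, and $dJ=G\theta$. Both $Q$ and $\partial J=RG$ are regular on the total space, so they are polynomials in $\lambda$ and $J$ of the stated weights. Finally, $d\leq3$ because $Q$ depends on $J$. This proves the lemma.

\end{document}
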